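\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}

\begin{document}
\begin{frontmatter}

\title{Chirality and Current Rectification in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study noisy ac-driven inertial units that are coupled through a graph and carry no current separately. We prove that the symmetry condition for their collective dc-current, known to be necessary, is also sufficient. In each of the flashing and rocking families, the current of a connected network vanishes identically if and only if the network is equivalent to its mirror image. Otherwise it is nonzero for generic forces and determines the graph and the phases. For $N\ge3$ units it appears by order $N$ in the substrate amplitude, and some networks need order at least $N/4$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

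An unbiased periodic force can produce directed motion only if all symmetries that reverse the velocity are broken [1--3]. Denisov [4] extended this analysis to coupled units, where a reflection may be combined with a permutation. He showed by examples that added links can switch a current on or off. Transport by a dimer in symmetric surroundings had been found in Ref.~[5].

The condition of Ref.~[4] is a necessary one. Its converse is usually assumed under the name of Curie's principle [2], but it can fail: overdamped ratchets have hidden symmetries which cancel the current [6,7]. The closest rigorous result known to us is that of Collet and Mart\'{\i}nez [8], who proved that a single particle in a generic zero-mean periodic force has nonzero velocity; see also Ref.~[9]. This does not settle the collective problem. There the units share one symmetric force profile, each has zero current on its own, and any transport must come from the arrangement of links and phases.

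Here we prove the converse for arbitrary graphs and phases, at any positive damping, noise intensity and spring constant. We also show that the current identifies the network, and we determine, up to a factor of four, how many orders of nonlinear response may be needed to see it.

\section{Coupling schemes and chirality}

Place $N$ units on the vertices $V$ of a graph $G$ with weights $G_{uv}=G_{vu}\ge0$ and Laplacian $L$. They obey
\begin{equation}
\ddot x_u=-\alpha\dot x_u+F(x_u-a_u,t-b_u)-\sum_vL_{uv}(cx_v+\eta\dot x_v)+\xi_u(t),
\label{model}
\end{equation}
with Gaussian noises, $\langle\xi_u(t)\xi_v(s)\rangle=\sigma\delta_{uv}\delta(t-s)$. The force is $C^1$ and, after rescaling, $2\pi$-periodic in both arguments. Throughout we fix
\[
\alpha,\sigma,c>0,\qquad \eta\ge0,\qquad c\ne\alpha\eta .
\]
The spring coupling of Ref.~[4] is the case $\eta=0$. A {\it network} is a triple $\NN=(G,a,b)$, and its current is
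\[
J^{\NN}=\lim_{t\to\infty}\frac1{Nt}\sum_ux_u(t).
\]

Fix one of the following families of forces, with the $C^1$ topology on the profiles. Each comes with a finite group $H$ of shifts of the torus $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$.
\begin{itemize}
\item[(A)] {\it Flashing:} $F=\varepsilon f(x)g(t)$ with $f$ odd. Here $H=\{0\}$.
\item[(B)] {\it Rocking:} $F=\varepsilon f(x)+E(t)$ with $f$ odd and $E(t+\pi)=-E(t)$. Here $H=\{0\}$.
\item[(C)] {\it Prescribed symmetry:} $F=\varepsilon F_0$, where $F_0$ has zero spatial mean and is invariant under a given finite group $K$. This group consists of shifts $F\mapsto F(x+\lambda,t+\tau)$, which form $H$, and of reflections $F\mapsto-F(\lambda-x,t+\tau)$, of which there is at least one.
\end{itemize}
We write $J_n$ for the coefficient of $\varepsilon^n$ in $J$.

Two networks are {\it equivalent} if there are a weight-preserving graph isomorphism $\gamma$ and a common shift $(\lambda,\tau)$ such that
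\[
(a'_{\gamma u},b'_{\gamma u})\equiv(a_u+\lambda,b_u+\tau)\pmod H\qquad\text{for all }u .
\]
Equivalent networks have equal currents. The {\it mirror image} of $\NN$ is $\NN^*=(G,-a,b)$. In each family $F(\lambda_0-x,t+\tau_0)=-F(x,t)$ for some $(\lambda_0,\tau_0)$. The substitution $x'_u(t+\tau_0)=\lambda_0-x_u(t)$ therefore gives
\begin{equation}
J^{\NN^*}=-J^{\NN}.
\label{mirror}
\end{equation}
We call $\NN$ {\it achiral} if it is equivalent to $\NN^*$, and {\it chiral} otherwise. Achirality supplies the transformation $\mathbf x\to-\mathbf S\mathbf x+\boldsymbol\lambda$, $t\to t+\tau$ of Ref.~[4], and it forces $J=0$. A single unit is always achiral.

\medskip\noindent{\bf Theorem 1.} {\it The current of a connected network vanishes on the whole family if and only if the network is achiral. For a chiral network, $J\neq0$ on an open dense set of forces. Moreover, for an open dense set of profiles, $\varepsilon\mapsto J$ has only isolated zeros and vanishes at $\varepsilon=0$ to order at most $\max(N,3)$.}
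\medskip

This is a consequence of a stronger statement.

\medskip\noindent{\bf Theorem 2.} {\it Let $\NN_1,\dots,\NN_m$ be connected chiral networks, none equivalent to another or to the mirror image of another. Let $n\ge3$ be at least as large as the number of units in each. Then $J_n^{\NN_1},\dots,J_n^{\NN_m}$ are linearly independent functions on the family.}
\medskip

{\it Reading the network from the current.} By Theorem 2 and Eq.~(\ref{mirror}), two connected chiral networks have the same current throughout the family only if they are equivalent. Now take countably many inequivalent such networks, for example those with unweighted graphs and phases in $\pi\mathbb Q$. By analyticity (Lemma 1) and Baire's theorem, a single generic force gives them all different nonzero currents.

{\it Disconnected networks.} The total current is the average of the currents of the components, weighted by their sizes. By Theorem 2 it vanishes identically if and only if the chiral components can be arranged in mirror pairs.

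{\it The dimer.} The force $\sin x\sin t$ of Ref.~[4] lies in a family (C) with $H=\{0,(\pi,\pi)\}$. Give the two units the phases $(0,0)$ and $(x_0,t_0)$. The identity is an equivalence with the mirror image when $(2x_0,0)\in H$, and the exchange is one when $(0,2t_0)\in H$. So this dimer rectifies generic forces of the family exactly when $\sin x_0\sin t_0\ne0$.

\section{Current and response kernels}

Analyticity and response expansions are established tools for ratchets [8--10]. We derive the forms needed for a network. In this section and the next all graphs are connected. Bars denote averages over the units, $v=\dot x$, and $\xi\,dt=\sqrt\sigma\,d\omega$. The letters $C,\beta$ denote positive constants.

\medskip\noindent{\bf Lemma 1.} {\it For arbitrary forces $F=(F_u)\in C^1(\mathbb T^2)^N$ acting on the units, $J$ exists almost surely, does not depend on the initial state, and is real-analytic in $F$.}
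\medskip

\noindent{\it Proof.} Take the state $z=(\bar x\bmod2\pi,Z)$, where $Z$ collects all $x_u-\bar x$ and all velocities. Let $P_F$ be the transition operator over one period. The vector $Z$ obeys a stable linear equation with bounded forcing. Hence, in a suitable Euclidean norm, $U=1+|Z|$ satisfies $P_FU\le qU+C$ with $q<1$.

For $F=0$ the transition law is a wrapped Gaussian with positive density. Girsanov's formula reads
\begin{equation}
P_F\phi(z)=\mathbb E^0_z\Big[\phi(z(2\pi))\exp\Big(\frac1{\sqrt\sigma}\int_0^{2\pi}F\cdot d\omega-\frac1{2\sigma}\int_0^{2\pi}F\cdot F\,dt\Big)\Big],
\label{girs}
\end{equation}
where $\mathbb E^0$ refers to the free dynamics $F=0$. So the transition law is equivalent to Lebesgue measure for every $F$. The chain is Feller, Lebesgue-irreducible and aperiodic, and it satisfies the drift inequality above with compact level sets of $U$.

Such a chain has a unique invariant law $m_F$ and obeys the strong law of large numbers from every initial state. Also, $P_F^j$ converges geometrically to the projector $\phi\mapsto m_F(\phi)1$ in operator norm on the space with norm $\sup|\phi|/U$. See [11, Prop.~6.2.8, Thms.~16.0.1 and 17.0.1].

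The coupling cancels when the equations of motion are summed. This gives
\[
J=\frac{m_F(h_F)}{2\pi\alpha N},\qquad h_F(z)=\mathbb E_z\int_0^{2\pi}\sum_uF_u(x_u,t)\,dt ,
\]
since the deviations of these integrals from their conditional means are bounded martingale differences. By the Cauchy--Schwarz inequality, Eq.~(\ref{girs}) extends $P_F$ to a locally bounded entire operator function of complex $F$. The same argument applies to $h_F$. The projector of a simple isolated eigenvalue depends analytically on the operator [12], so $J$ is analytic. \hfill$\square$
\medskip

{\it The free network.} Let $R(t)$ solve $\ddot R+(\alpha+\eta L)\dot R+cLR=0$ with $R(0)=0$, $\dot R(0)=I$. Then
\[
R_{uv}(t)=\frac1{\alpha N}+O(e^{-\beta t}).
\]
Diagonalizing $L$ gives the stationary mean square displacement for $t\ge0$:
\begin{align}
D_{uv}(t)&=\mathbb E^0[x_u(t)-x_v(0)]^2\nonumber\\
&=\frac{\sigma}{N\alpha^3}(\alpha t-1+e^{-\alpha t})+\Gamma_{uu}(0)+\Gamma_{vv}(0)-2\Gamma_{uv}(t).
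\label{D}
\end{align}
Here $\Gamma(t)$ is the symmetric covariance matrix of the relative coordinates. It is a combination of functions $t^pe^{zt}$, where $z^2+(\alpha+\eta\mu)z+c\mu=0$ for some eigenvalue $\mu>0$ of $L$. These exponents have negative real part. None equals $-\alpha$, because $c\neq\alpha\eta$. At equal times,
\begin{equation}
\Gamma(0)=\frac{\sigma}{2c}\,[L(\alpha+\eta L)]^{+},
\label{G0}
\end{equation}
where $+$ denotes the pseudoinverse.

For $u\in V^n$, $t\in\mathbb R^n$ and $\sum_lk_l=0$, put
\begin{align*}
Q_u(k,t)&=\operatorname{Var}\sum_lk_lx_{u_l}(t_l)=-\frac12\sum_{l,j}k_lk_jD_{u_lu_j}(|t_l-t_j|),\\
\Phi_u(k,t)&={\prod_l}'\ \Big(i\sum_{j:\,t_j>t_l}k_jR_{u_ju_l}(t_j-t_l)\Big),\\
W_u(k,t)&=\Phi_u(k,t)\,e^{-Q_u(k,t)/2}.
\end{align*}
The prime omits one index with the largest time. Since $R(0)=0$, the function $W_u$ is continuous. It is invariant under common time shifts, and $W_u(-k,t)=(-1)^{n-1}W_u(k,t)$.

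Order the times as $t_1\ge\dots\ge t_n$, and let $s_l=t_l-t_{l+1}$ and $\kappa_l=k_1+\dots+k_l$. For every real $k$ the free dynamics satisfies
\begin{equation}
\operatorname{Var}\Big(\sum_lk_lx_{u_l}(t_l)\,\Big|\,z(t_n)\Big)\ge\beta\sum_{l<n}\kappa_l^2s_l-C|k|^2 .
\label{var}
\end{equation}
Indeed, $\bar x$ is independent of the relative motion, $\alpha\,d\bar x=\sqrt\sigma\,d\bar\omega-d\bar v$, and $\bar v$ has bounded variance. When $\sum_lk_l=0$, the same lower bound holds for $Q_u$.

\medskip\noindent{\bf Lemma 2.} {\it If the force on unit $u$ is a finite sum $\varepsilon\sum_k\varphi_{u,k}(t)e^{ikx}$, then}
\begin{equation}
J_n=\frac1{2\pi\alpha N\,n!}\sum_{k_1+\dots+k_n=0}\ \sum_{u\in V^n}\int_{\mathbb R^n/2\pi\mathbb Z\mathbf 1}W_u(k,t)\prod_l\varphi_{u_l,k_l}(t_l)\,dt .
\label{series}
\end{equation}

\noindent{\it Proof.} Start from a fixed state at time $-S$, with $S\in2\pi\mathbb Z$. For $t_1>\dots>t_l\ge s$, let $X_l(z,s)$ be the free expectation of $\exp(i\sum_{j\le l}k_jx_{u_j}(t_j))$ given the state $z$ at time $s$. By linearity of the free dynamics,
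\[
\partial_{v_w}X_l=i\sum_{j\le l}k_jR_{u_jw}(t_j-s)\,X_l .
\]
It\^o's formula along the driven process therefore yields
\begin{align*}
\mathbb EX_l(z(t_l),t_l)={}&X_l(z(-S),-S)+\varepsilon\sum_{u_{l+1},k_{l+1}}\int_{-S}^{t_l}dt_{l+1}\,\varphi_{u_{l+1},k_{l+1}}(t_{l+1})\\
&\times\Big(i\sum_{j\le l}k_jR_{u_ju_{l+1}}(t_j-t_{l+1})\Big)\,\mathbb EX_{l+1}(z(t_{l+1}),t_{l+1}).
\end{align*}
Iterate this identity, beginning with the mean total force at time $t_1$.

In every resulting integral, including the remainder, each gap $s_j$ is damped exponentially. If $\kappa_j\neq0$, the damping comes from Eq.~(\ref{var}), since the modulus of a Gaussian characteristic function is $e^{-\mathrm{Var}/2}$. If $\kappa_j=0$, it comes from the bracket, in which the constant part of $R$ cancels. So the remainder after order $n$ is $O(\varepsilon^{n+1})$ uniformly in $S$, and dominated convergence applies.

As $S\to\infty$, the term $X_l(z(-S),-S)$ tends to $0$ if $\kappa_l\ne0$ and to $e^{-Q_u/2}$ if $\kappa_l=0$. The total force averaged over $t_1\in[0,2\pi]$ tends to $\alpha NJ$. Symmetrizing the time-ordered integral gives Eq.~(\ref{series}). \hfill$\square$
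\medskip

Let $n\ge3$. Call $k$ {\it admissible} if its entries are distinct and sum to zero, and no nonempty proper subsum vanishes. For admissible integer $k$, define
\begin{equation}
\KK_{\NN}(k,t)=\frac1N\sum_{u\in V^n}\ \sum_{(\lambda,\tau)\in H^n}\ \sum_{p\in\mathbb Z^n/\mathbb Z\mathbf 1}e^{-ik\cdot(a_u+\lambda)}\,W_u(k,t+b_u+\tau+2\pi p),
\label{kernel}
\end{equation}
where $a_u=(a_{u_1},\dots,a_{u_n})$ and likewise for $b_u$. By Eq.~(\ref{var}) the sum converges uniformly to a continuous function of $t\in\mathbb T^n$. For a permutation $\rho$ we write $(\rho t)_l=t_{\rho(l)}$.

\medskip\noindent{\bf Lemma 3.} {\it Suppose that $\sum_\nu w_\nu J_n^{\NN_\nu}=0$ on the family, and put $\Delta=\sum_\nu w_\nu(\KK_{\NN_\nu}-\KK_{\NN_\nu^*})$. Then $\sum_\rho\Delta(k,\rho t)=0$ for all $t$ and all admissible integer $k$.}
\medskip

\noindent{\it Proof.} The coefficient $J_n$ is a polynomial in $f$ or $F_0$, so the hypothesis extends to complex profiles.

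{\it Families (A) and (C).} Take for the profile the sum of the images under $K$ of $g(t)\sum_lz_le^{ik_lx}$. In case (A) we let $K$ be generated by $F\mapsto-F(-x,t)$, which gives a product force with
\begin{equation}
f(x)=\sum_lz_l\,(e^{ik_lx}-e^{-ik_lx}).
\label{f}
\end{equation}
Extract the coefficient of $z_1\cdots z_n$ from Eq.~(\ref{series}). By admissibility, the only wave vectors that contribute are $k$, $-k$ and their permutations.

The vector $k$ gives $\KK_\NN(k,t)$. The vector $-k$ gives $(-1)^n\KK_\NN(-k,t)=-\KK_{\NN^*}(k,t)$. Here the common shift in the reflection drops out, and we use that $H$ is invariant under $(\lambda,\tau)\mapsto(-\lambda,\tau)$. Thus
\[
\int_{\mathbb T^n}\Delta(k,t)\prod_lg(t_l)\,dt=0\qquad\text{for all }g .
\]
Polarization in $g$ proves the claim.

{\it Family (B).} Let $y(t)$ be the solution of
\[
\ddot y+(\alpha+\eta L)\dot y+cLy=(E(t-b_u))_u,\qquad y(t+\pi)=-y(t).
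\]
Subtracting $y$ from $x$ preserves the current and leaves the forces $\varepsilon f(x_u+y_u(t)-a_u)$. Take $f$ from Eq.~(\ref{f}), and shift all times by $\pi$ in the contribution of $-k$. The coefficient of $z_1\cdots z_n$ in $J_n$ becomes
\begin{equation}
\frac1{2\pi\alpha N}\sum_u\big(e^{-ik\cdot a_u}-e^{ik\cdot a_u}\big)\int W_u(k,t)\,e^{i\sum_lk_ly_{u_l}(t_l)}\,dt .
\label{rock}
\end{equation}

We now use a fast carrier, as in vibrational ratchets [13]. Set
\[
E=\ddot Y+\alpha\dot Y,\qquad Y(t)=B(t)\psi(\Omega t),\qquad \psi(\theta)=\cos\theta+\cos2\theta ,
\]
with $\Omega$ an even integer and $B$ a real trigonometric polynomial such that $B(t+\pi)=-B(t)$. The Fourier multiplier taking $(Y(t-b_u))_u$ to $y$ is $I+O(1/|\ell|)$ at frequency $\ell$. Hence $y_u(t)-Y(t-b_u)\to0$ uniformly as $\Omega\to\infty$.

Moreover, $e^{ik_lY(t)}$ converges weak-$*$ to $\Psi(k_lB(t))$, where $\Psi(s)$ is the mean of $e^{is\psi}$ over a period. The $n$ factors in Eq.~(\ref{rock}) depend on separate variables, so we may pass to the limit:
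\begin{equation}
\int_{\mathbb T^n}\Delta(k,t)\prod_l\Psi(k_lB(t_l))\,dt=0 .
\label{Psi}
\end{equation}
By bounded convergence, this also holds for step functions $B$ with $B(t+\pi)=-B(t)$.

Choose intervals $I_1,\dots,I_n$ such that all $I_j^+=I_j$ and $I_j^-=I_j+\pi$ are disjoint. Let $B=\pm h_j$ on $I_j^\pm$, and $B=0$ elsewhere. Keep only those monomials of Eq.~(\ref{Psi}) that contain every $h_j$. This leaves
\[
\sum_\rho\sum_{s\in\{\pm\}^n}\ \prod_l\big[\Psi(s_lk_lh_{\rho(l)})-1\big]\int_{\prod_lI^{s_l}_{\rho(l)}}\Delta\,dt=0 .
\]
Every moment of $\psi$ of order $p\ge2$ is positive, since zero is a sum of $p$ numbers from $\{\pm1,\pm2\}$. The $2n$ numbers $\pm k_l$ are distinct and nonzero. By Vandermonde's determinant, the $2n$ functions $h\mapsto\Psi(\pm k_lh)-1$ are linearly independent, and hence so are the products above. Thus $\Delta$ has zero integral over $I_1\times\dots\times I_n$. Continuity gives $\Delta=0$. \hfill$\square$

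\section{Kernels and coupling schemes}

As a function of $k$, the kernel (\ref{kernel}) is an infinite sum of Gaussians with prefactors. We first show that different Gaussians cannot cancel, and then that one Gaussian determines the graph. Let $\Lambda=\{k\in\mathbb Z^n:\sum_lk_l=0\}$.

\medskip\noindent{\bf Lemma 4.} {\it Fix $t$, and suppose that a finite linear combination of kernels $\KK_{\NN}(k,\rho t)$ vanishes for all admissible $k\in\Lambda$. Then the terms that share any given quadratic form $Q^*$ on $\Lambda$ are finite in number and sum to zero on all of $\Lambda$.}
\medskip

\noindent{\it Proof.} Write the terms as $P_j(k)\chi_j(k)e^{-Q_j(k)/2}$. Here $\chi_j$ is a unitary character and $P_j$ is a polynomial, with $|P_j(k)|\le C|k|^{n-1}$ uniformly in $j$. Let $d_j$ be the difference between the largest and the smallest time in term $j$. The number of terms with $d_j\le d$ grows polynomially in $d$.

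Take a closed ball of admissible real vectors in the hyperplane $\sum_lk_l=0$. By Eq.~(\ref{var}), all but finitely many terms satisfy $Q_j-Q^*\ge\beta(1+d_j)$ on this ball. Choose a rational interior point $y$ at which the finitely many remaining distinct forms, and $Q^*$, take distinct values. Rescale so that $y\in\Lambda$.

Fix $k^0\in\Lambda$ and put $k=k^0+sy$, which is admissible for large integer $s$. The terms with $Q_j(y)>Q^*(y)$ add up to $O(e^{-Q^*(k)/2-\beta s^2})$. Among the other terms, take the form with the smallest value at $y$. Since the whole sum vanishes, the total prefactor of this form tends to zero as $s\to\infty$.

That prefactor is a finite sum of polynomials in $s$ multiplied by powers $\zeta^s$, with $|\zeta|=1$. Such a sum can tend to zero only if it vanishes identically: divide by the highest power of $s$ and average against each $\zeta^{-s}$. Remove this group of terms and repeat until $Q^*$ is reached. Then set $s=0$. \hfill$\square$

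\medskip\noindent{\bf Lemma 5.} {\it Let $\NN_\nu$ be finitely many pairwise inequivalent connected networks with $N_\nu\le n$ units, where $n\ge3$. If
\[
\sum_\nu w_\nu\sum_\rho\KK_{\NN_\nu}(k,\rho t)=0
\]
for all $t$ and all admissible $k\in\Lambda$, then every $w_\nu$ is zero.}
\medskip

\noindent{\it Proof.} It suffices to treat $\nu=1$. Choose $u^0\in V_1^n$ containing every vertex, and put $t=\delta-b^1_{u^0}$ with $\delta\in\mathbb R^n$. One term of the sum then has the form $Q^*=Q^1_{u^0}(\cdot,\delta)$. A general term belongs to a network $\nu$ and a tuple $u$. Its times are
\[
t'_l=\delta_{\rho(l)}+o_l ,
\]
where the offsets $o_l$ do not depend on $\delta$. If its quadratic form equals $Q^*$, evaluation at $k=e_l-e_j$ gives
\begin{equation}
D^\nu_{u_lu_j}(|t'_l-t'_j|)=D^1_{u^0_lu^0_j}(|\delta_l-\delta_j|)\qquad(l\ne j).
\label{match}
\end{equation}

There are countably many such equations. Each is analytic in $\delta$ away from the hyperplanes where its time differences vanish. We may therefore choose $\delta$ off these hyperplanes so that every equation which holds at $\delta$ also holds in a neighbourhood of $\delta$. We may also require $R^1_{uv}(|\delta_l-\delta_j|)\ne0$ for all $u,v$ and $l\neq j$, because $R^1_{uv}$ is analytic with a nonzero limit. Consider a term whose form is $Q^*$.

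{\it The times agree.} Neither side of Eq.~(\ref{match}) is locally constant. So both depend on the same two variables, that is, $\{\rho(l),\rho(j)\}=\{l,j\}$ for every pair. As $n\ge3$, the permutation $\rho$ is the identity.

With $s=|\delta_l-\delta_j|$, Eq.~(\ref{match}) now says $D^\nu_{u_lu_j}(\pm s+o)=D^1_{u^0_lu^0_j}(s)$ on an interval, where $|o|=|o_l-o_j|$. Insert Eq.~(\ref{D}) and use the linear independence of the functions $s^pe^{zs}$. The coefficient of $s$ shows that the sign is $+$ and that $N_\nu=N_1$. The coefficient of $e^{-\alpha s}$ then gives $e^{-\alpha o}=1$. Hence all $o_l$ are equal, and the two sides agree for all $s\ge0$.

{\it The graphs agree.} Put $s=0$. Since $D_{uv}(0)=0$ only for $u=v$, we have $u_l=\gamma(u^0_l)$ for an injection $\gamma:V_1\to V_\nu$. It is a bijection because $N_\nu=N_1$, and it preserves the matrix $D(0)$.

Now $\Gamma(0)=-\frac12\Pi D(0)\Pi$, where $\Pi$ projects onto $\mathbf 1^\perp$. By Eq.~(\ref{G0}), $\Gamma(0)$ determines $L$, because $\mu\mapsto1/[\mu(\alpha+\eta\mu)]$ is injective for $\mu>0$. So $\gamma$ is an isomorphism of weighted graphs. For $\eta=0$ this last step is the familiar recovery of a graph from its resistance distances [14].

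{\it The phases agree.} All terms with the form $Q^*$ therefore have the same factor $W^1_{u^0}(k,\delta)$. By Lemma 4,
\[
\Phi^1_{u^0}(k,\delta)\sum w_\nu\,e^{-ik\cdot(a^\nu_{\gamma u^0}+\lambda)}=0\qquad(k\in\Lambda).
\]
The sum runs over the networks $\nu$, the isomorphisms $\gamma:G_1\to G_\nu$, and those $(\lambda,\tau)\in H^n$ for which $b^\nu_{\gamma u^0}+\tau-b^1_{u^0}$ has equal entries modulo $2\pi$.

Each linear factor of $\Phi^1_{u^0}$ has nonzero coefficients and omits at least one $k_l$. So $\Phi^1_{u^0}$ is a nonzero polynomial on $\Lambda$. Distinct characters of a lattice are linearly independent over the polynomials. Hence the terms with character $e^{-ik\cdot a^1_{u^0}}$ must cancel among themselves.

For these terms $a^\nu_{\gamma u^0}+\lambda-a^1_{u^0}$ also has equal entries modulo $2\pi$. Since $u^0$ contains every vertex, $\gamma$ is then an equivalence of networks, and so $\nu=1$. There is at least one such term, and each has coefficient $w_1$. Thus $w_1=0$. \hfill$\square$

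\medskip\noindent{\it Proof of Theorems 1 and 2.} Under the hypotheses of Theorem 2, the $2m$ networks $\NN_\nu,\NN^*_\nu$ are pairwise inequivalent. Lemmas 3 and 5 then prove Theorem 2.

In particular, a chiral network has $J_n\not\equiv0$ for $n=\max(N,3)$, and so $J\not\equiv0$. By Lemma 1, both $J$ and $J_n$ are analytic on a Banach space of profiles, so their zero sets are closed and nowhere dense. Wherever $J_n\neq0$, the analytic function $\varepsilon\mapsto J$ has isolated zeros and vanishes to order at most $n$ at the origin. The achiral case follows from Eq.~(\ref{mirror}). \hfill$\square$

\section{Broken symmetries and weak currents}

Chirality guarantees a current, but no fixed order of response theory detects it in all networks.

\medskip\noindent{\bf Theorem 3.} {\it In each family, and for every odd $r\ge3$, there is a connected chiral network of $N=4r$ units for which $J=O(\varepsilon^{N/4})$ for every profile. Its graph is unweighted and $4$-regular, it has only two spatial phases, and all its temporal phases are equal.}
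\medskip

We use a Praeger--Xu graph [15], with a parity obstruction of the kind introduced by Cai, F\"urer and Immerman [16].

\medskip\noindent{\it Proof.} The vertices are the triples $(j,s,s')$ with layer $j\in\mathbb Z_r$ and signs $s,s'=\pm1$. Join $(j,s,s')$ to $(j+1,s',s'')$ for all choices of signs. Two forward steps reach every vertex of layer $j+2$, so the graph is connected. Choose $\theta$ with $(4\theta,0)\notin H$, and set
\[
a_{(j,s,s')}=\theta ss',\qquad b=0 .
\]

{\it The network is chiral.} Suppose that $\gamma$ is an equivalence with the mirror image. Then $(a_{\gamma u}+a_u,0)$ is constant modulo $H$. The possible values $0,\pm2\theta$ of the first entry are pairwise incongruent, so $a_{\gamma u}+a_u$ is constant. Its sum over $u$ is zero. Hence $\gamma$ reverses the sign $ss'$ of every vertex.

Since $r$ is odd, every closed walk of length $r$ goes once around the ring of layers, always in the same direction. The product of $ss'$ along such a walk is $+1$, because each sign occurs twice. But $\gamma$ maps it to a closed walk of length $r$ with product $(-1)^r=-1$, a contradiction.

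{\it The low orders vanish.} Flipping $s'$ in layer $j$ together with $s$ in layer $j+1$ is an automorphism. It reverses $a$ on exactly these two layers. For each layer $q$, divide the other $r-1$ layers into adjacent pairs and flip all of them. This gives an involutive automorphism $\gamma_q$ which preserves every layer and reverses $a$ outside layer $q$.

If $n<r$, every $u\in V^n$ misses some layer; let $q(u)$ be the first one. The map $u\mapsto\gamma_{q(u)}u$ is a bijection of $V^n$ that preserves $W_u$ and reverses $a_u$. Equation~(\ref{series}) therefore gives $J_n^{\NN}=J_n^{\NN^*}$ for forces that are trigonometric polynomials in $x$. In family (B) we first subtract $y$, whose components are all equal because $b=0$. By Eq.~(\ref{mirror}), $J_n^\NN=0$. Density and Lemma 1 extend this to all profiles. \hfill$\square$

\section{Concluding remarks}

The permutation symmetries of Ref.~[4] account for every identically vanishing current in the families (A)--(C). When they are broken, the current depends on the coupling scheme strongly enough to identify it. The order at which it first appears grows linearly with $N$ in the worst case. The best constant, which lies between $1/4$ and $1$, remains open.

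The results concern generic profiles, and a particular force may still sit at a current reversal. The proof uses noise to generate the Gaussians, and inertia to supply the term $e^{-\alpha t}$ in Eq.~(\ref{D}) that fixes their times. It does not cover the noiseless or overdamped limits, or the exceptional value $c=\alpha\eta$. In view of Refs.~[6,7], the overdamped limit is the natural place to look for hidden symmetries of networks.

\begin{thebibliography}{99}
\bibitem{1} S. Flach, O. Yevtushenko, Y. Zolotaryuk, Phys. Rev. Lett. 84 (2000) 2358.
\bibitem{2} P. Reimann, Phys. Rep. 361 (2002) 57.
\bibitem{3} S. Denisov, S. Flach, P. H\"anggi, Phys. Rep. 538 (2014) 77.
\bibitem{4} S. Denisov, Collective current rectification, arXiv:cond-mat/0608391.
\bibitem{5} S. Cilla, F. Falo, L.M. Flor\'{\i}a, Phys. Rev. E 63 (2001) 031110.
\bibitem{6} P. Reimann, Phys. Rev. Lett. 86 (2001) 4992.
\bibitem{7} D. Cubero, F. Renzoni, Phys. Rev. Lett. 116 (2016) 010602.
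\bibitem{8} P. Collet, S. Mart\'{\i}nez, J. Math. Biol. 56 (2008) 765.
\bibitem{9} R. Joubaud, G.A. Pavliotis, G. Stoltz, J. Stat. Phys. 158 (2015) 1.
\bibitem{10} J.A. Cuesta, N.R. Quintero, R. Alvarez-Nodarse, Phys. Rev. X 3 (2013) 041014.
\bibitem{11} S.P. Meyn, R.L. Tweedie, Markov Chains and Stochastic Stability, 2nd ed., Cambridge University Press, 2009.
\bibitem{12} T. Kato, Perturbation Theory for Linear Operators, Springer, 1976, Ch.~VII.
\bibitem{13} M. Borromeo, F. Marchesoni, Phys. Rev. E 73 (2006) 016142.
\bibitem{14} D.J. Klein, M. Randi\'c, J. Math. Chem. 12 (1993) 81.
\bibitem{15} C.E. Praeger, M.-Y. Xu, European J. Combin. 10 (1989) 91.
\bibitem{16} J.-Y. Cai, M. F\"urer, N. Immerman, Combinatorica 12 (1992) 389.
\end{thebibliography}

\end{document}
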